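\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\OPT}{\mathsf{OPT}}

\begin{document}

\title{A Short Proof for Stable Matchings\\ with Ties of Bounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Koenemann, Pashkovich and Tofigzade gave a $(3L-2)/(2L-1)$-approximation for
the maximum-cardinality stable matching problem with incomplete lists and ties
of size at most $L$. We give a short proof of this result. The algorithm is one
run of Gale--Shapley followed by an edge colouring, and the ratio comes from
adding two counting inequalities. The same count proves the bound for their own
algorithm, once a flaw in its forwarding rule is corrected. It also shows that
the integrality gap of the natural LP relaxation equals $(3L-2)/(2L-1)$.
\end{abstract}

\section{Introduction}

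An instance of the stable matching problem with ties and incomplete lists is a
bipartite graph $G=(A\cup B,E)$ of \emph{men} $A$ and \emph{women} $B$, in
which every node weakly orders its neighbours. The classes of equally good
neighbours of a node are its \emph{ties}. An edge \emph{blocks} a matching if
each of its endpoints is unmatched or strictly prefers the other endpoint to
its partner. A matching that no edge blocks is \emph{stable}. One can find a
stable matching by breaking the ties and running the algorithm of Gale and
Shapley~\cite{GS62}, but its size depends on how the ties were broken.

Finding a largest stable matching is NP-hard~\cite{MIIMM02}.
Yanagisawa~\cite{Ya07} proved that ratios below $33/29$ are NP-hard to achieve,
and that ratios below $4/3$ are unique-games-hard. The ratio $3/2$ was reached
by McDermid~\cite{McD09}, and then in linear time by Paluch~\cite{Pa14} and
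Kir\'aly~\cite{Ki13}. Yokoi~\cite{Yo21}, building on~\cite{Ki13,HMY19},
obtained it from a stable matching of a strict instance with three copies of
every edge. This technique was developed further in~\cite{CKY23,Cs23}.

Better ratios are possible when no tie has more than $L$ members. For $L=2$,
Huang and Kavitha~\cite{HK15} designed an algorithm with ratio $10/7$, and
Chiang and Pashkovich~\cite{CP20} sharpened its analysis to $4/3$. When only
one side has ties, Lam and Plaxton~\cite{LP22} achieve $1+(1-1/L)^L$. For ties
on both sides and every $L$, Koenemann, Pashkovich and Tofigzade~\cite{KPT20}
obtained $(3L-2)/(2L-1)$; see also~\cite{To20}.

\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{KPT20}.

\begin{theorem}\label{thm:main}
If all ties have size at most $L$, then one can find in polynomial time a
stable matching $M$ such that
\[
  |M|\ \ge\ \frac{2L-1}{3L-2}\,|\OPT|\,,
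\]
where $\OPT$ is a stable matching of maximum cardinality.
\end{theorem}

Sections~\ref{sec:alg} and~\ref{sec:analysis} contain a complete proof, whose
only outside ingredient is K\H{o}nig's edge-colouring theorem. In~\cite{KPT20}
the theorem is stated for one particular algorithm, so Section~\ref{sec:orig}
proves it for that algorithm too. This requires a small correction to the
algorithm: as printed, it can return an unstable matching
(Example~\ref{ex:flaw}).

As in~\cite{HK15,KPT20}, we build a multigraph $G'$ of maximum degree at most
$L$ and extract a matching that covers its nodes of degree $L$. We build $G'$
from Yokoi's three kinds of copies~\cite{Yo21}, ordered as in her construction.
Our additions are to give every node capacity $L$ and to single out one copy of
the middle kind. A fixed ranking of the copies then replaces the bouncing,
forwarding and promotion of proposals.

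The main simplification lies in the analysis. The proof in~\cite{KPT20} assigns
costs to the components of $M+\OPT$ and follows each augmenting path through a
nested case analysis. We never compare $M$ with $\OPT$ edge by edge. Instead,
each edge of $\OPT$ \emph{claims} some edges of $G'$, no edge is claimed twice,
and we count. Claims are related to the bad inputs and outputs
of~\cite{CP20,KPT20}, and Lemma~\ref{lem:disjoint} is the counterpart of the
fact that no edge is both a bad input and a bad output.

\section{Algorithm for Ties of Size up to $L$}\label{sec:alg}

For two neighbours of a node $v$, or for two edges at $v$, the symbols $>_v$,
$\ge_v$ and $\simeq_v$ denote strict preference, weak preference and
indifference. A copy of an edge inherits these relations from the edge.

\subsection{How men and women rank copies}

Replace every edge of $G$ by $3(L+1)$ parallel copies: $L+1$ of \emph{kind
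$A$}, $L+1$ of \emph{kind $B$}, and $L+1$ \emph{neutral} ones. One of the
neutral copies is called the \emph{leader} of the edge. For a man, copies of
kind $A$ are \emph{own} and copies of kind $B$ are \emph{foreign}. For a woman
it is the reverse.

Every node ranks its incident copies in a strict list. It goes through its ties
from best to worst, and for each tie it lists
\begin{enumerate}
\item the own copies of the edges in the tie, then
\item the leaders of these edges, then
\item their remaining neutral copies.
\end{enumerate}
All foreign copies come at the very end of the list. The order within each
group is arbitrary.

\subsection{The algorithm}

\noindent\textbf{Stage 1.} Run the Gale--Shapley algorithm with capacity $L$.
That is, while some man has fewer than $L$ of his copies held and has not yet
offered all of them, he offers the next copy on his list to the woman at its
other end. She holds it, and if she now holds $L+1$ copies, she drops the one
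she ranks lowest.

Let $E'$ be the set of copies held at the end, and let $G'=(A\cup B,E')$. All
degrees in $G'$ are at most $L$. Call a node \emph{full} if its degree is $L$.
A node \emph{dominates} an incident copy $f$ if it is full and ranks all of its
$L$ edges in $G'$ above $f$. Then
\begin{equation}\label{eq:dom}
  \text{every copy outside $E'$ is dominated by one of its endpoints.}
\end{equation}
Indeed, a copy that was never offered is dominated by its man. A copy that was
dropped is dominated by its woman, whose $L$ copies only improve afterwards.

\medskip
\noindent\textbf{Stage 2.} Output the matching $M$ given by the next lemma.

\begin{lemma}\label{lem:matching}
In polynomial time one can find a matching $M$ in $G'$ that covers all full
nodes and has $|M|\ge |E'|/L$.
\end{lemma}
\begin{proof}
By K\H{o}nig's theorem, the edges of a bipartite multigraph of maximum degree
at most $L$ can be partitioned into $L$ matchings, and this takes polynomial
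time~\cite[Chapter~20]{Sch03}. Each of these matchings covers every full node.
Take the largest. \qed
\end{proof}

\subsection{Stability of the output matching}

\begin{lemma}\label{lem:stable}
The matching $M$ is stable in $G$.
\end{lemma}
\begin{proof}
Let $e\in E$. One of its $L+1$ neutral copies is outside $E'$, so an endpoint
$v$ dominates that copy. As $v$ is full, it is covered by an edge $f$ of $M$.
Since $v$ ranks $f$ above a neutral copy of $e$, we have $f\ge_v e$. So $e$
does not block $M$. \qed
\end{proof}

\subsection{Running time}

The fraction $(2L-1)/(3L-2)$ decreases with $L$, so we may take $L$ to be the
size of the largest tie. Stage~1 makes at most $3(L+1)|E|$ offers, and Stage~2
is polynomial by Lemma~\ref{lem:matching}.

\section{Tight Analysis}\label{sec:analysis}

\subsection{Claims}

\begin{definition}\label{def:claim}
An edge $e$ of $G$ \emph{claims} an edge $f$ of $G'$ if $f$ is a copy of $e$,
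or if $e$ and $f$ share an endpoint $v$ such that
\begin{itemize}
\item $f$ is own for $v$, or
\item $f$ is neutral and $f>_v e$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:disjoint}
No edge of $G'$ is claimed by two different edges of $\OPT$.
\end{lemma}
\begin{proof}
Suppose that two edges of $\OPT$ claim a copy $f$ of $(a,b)$. They are disjoint
and both meet $f$, so one contains only $a$ and the other only $b$. Then $f$ is
foreign for neither $a$ nor $b$, so it is neutral. Hence $a$ and $b$ both
strictly prefer $(a,b)$ to their edges in $\OPT$, and $\OPT$ is not
stable. \qed
\end{proof}

\begin{lemma}\label{lem:claims}
Every edge $e$ of $G$ has a full endpoint and claims at least one edge of $G'$.
If $e$ has only one full endpoint, then it claims at least $L$ edges.
\end{lemma}
\begin{proof}
Let $e=(u,v)$, and suppose first that $u$ is not full. Of the $L+1$ copies of
$e$ that are own for $v$, one is outside $E'$. By~\eqref{eq:dom}, $v$ dominates
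it. So $v$ is full, and each of its $L$ edges is own or is a neutral copy from
a tie better than that of $e$. All $L$ of them are claimed by $e$.

It remains to find one claimed edge when both endpoints are full. If $E'$
contains a copy of $e$, we are done. Otherwise an endpoint, say $v$, dominates
the leader of $e$. Each of the $L$ edges at $v$ is then own, or neutral from a
better tie, or the leader of another edge in the tie of $e$. That tie has at
most $L-1$ other edges. So some edge at $v$ is of one of the first two sorts,
and $e$ claims it. \qed
\end{proof}

\subsection{The approximation ratio}\label{sec:ratio}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $p$ and $q$ be the numbers of edges of $\OPT$ with exactly one and exactly
two full endpoints. By Lemma~\ref{lem:claims}, $p+q=|\OPT|$. There are at least
$p+2q$ full nodes, so summing degrees in $G'$ gives
\begin{equation}\label{eq:degrees}
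  2|E'|\ \ge\ L(p+2q)\,.
\end{equation}
Counting claims with Lemmas~\ref{lem:disjoint} and~\ref{lem:claims} gives
\begin{equation}\label{eq:claims}
  |E'|\ \ge\ Lp+q\,.
\end{equation}
Add $L-1$ times~\eqref{eq:degrees} to $L$ times~\eqref{eq:claims}. The result
is
\[
  (3L-2)\,|E'|\ \ge\ L(2L-1)(p+q)\,.
\]
Since $|M|\ge|E'|/L$, we conclude that $(3L-2)|M|\ge(2L-1)|\OPT|$. \qed
\end{proof}

\subsection{Tightness of the analysis}

The natural LP relaxation maximizes $\sum_{e\in E}x_e$ over $x\ge0$ subject to
\[
  \sum_{e\ni v}x_e\le1\quad(v\in A\cup B),\qquad
  \sum_{e\ge_a g}x_e+\sum_{e\ge_b g}x_e-x_g\ge1\quad(g=(a,b)\in E).
\]
Iwama, Miyazaki and Yanagisawa~\cite{IMY14} showed that its integrality gap for
ties of size at most $L$ is at least $(3L-2)/(2L-1)$. Our count gives the
matching upper bound, which we have not seen stated before.

\begin{corollary}
Every feasible $x$ satisfies $|M|\ge\frac{2L-1}{3L-2}\sum_e x_e$. Hence the
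integrality gap is exactly $(3L-2)/(2L-1)$.
\end{corollary}
\begin{proof}
Let $f\in E'$ be a copy of $g=(a,b)$. The edges that claim $f$ have total
$x$-weight at most $1$. If $f$ is of kind $A$ or $B$, this holds because they
all contain $a$ or all contain $b$. If $f$ is neutral, their weight is
\[
  x_g+\sum_{e<_a g}x_e+\sum_{e<_b g}x_e
  \ \le\ x_g+2-\sum_{e\ge_a g}x_e-\sum_{e\ge_b g}x_e\ \le\ 1\,.
\]
So \eqref{eq:degrees} and \eqref{eq:claims} remain true when $p$ and $q$ are
the total $x$-weights of the edges with one and with two full endpoints. Add
them as before. \qed
\end{proof}

\section{The Original Algorithm}\label{sec:orig}

Lemmas~\ref{lem:matching} and~\ref{lem:disjoint} hold for every multigraph of
copies with degrees at most $L$, however the kinds are assigned. To cover the
algorithm of~\cite{KPT20}, we therefore need only check its running time, its
stability and Lemma~\ref{lem:claims}.

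\subsection{How proposals move}

We follow the pseudocode of~\cite{KPT20}. Every man $a$ has $L$ proposals, a
\emph{status} in $\{0,1,2\}$ that starts at $0$, and a set $R(a)$ that starts
empty. He is \emph{basic} at status $0$ and \emph{promoted} otherwise; the idea
of promotion is due to Kir\'aly~\cite{Ki11}. Let $N(a)$ be his set of
neighbours. While some man $a$ has fewer than $L$ proposals held and
$R(a)\ne N(a)$, he proposes to a best woman in $N(a)\setminus R(a)$. A woman
who is not full, that is, who holds fewer than $L$ proposals, accepts. A full
woman $b$ now has $L+1$ proposals, and she gives up one of them by the first
rule that applies.
\begin{description}
\item[Bounce.] If one of them is from a man $\alpha$, and some
$\beta\simeq_\alpha b$ is not full, move it to $\beta$.
\item[Forward.] If two of them are from a man $\alpha$, and some
$\beta\simeq_\alpha b$ outside $R(\alpha)$ holds no proposal of $\alpha$, send
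one of the two to $\beta$ as a new proposal.
\item[Reject.] The \emph{desirability} of a man is given by the preferences of
$b$, with ties resolved in favour of higher current status. Among the least
desirable senders of the $L+1$ proposals, choose a man $\alpha$ who sent the
most. Reject one of his proposals and add $b$ to $R(\alpha)$. If now
$R(\alpha)=N(\alpha)$ and his status is below $2$, raise it by one and empty
$R(\alpha)$.
\end{description}
The proposals held at the end form $G'$. The output $M$ is a largest matching
in $G'$ that covers all full nodes. A woman is \emph{popular} once she has
rejected a proposal. We add one rule, whose purpose is shown by
Example~\ref{ex:flaw}.
\begin{description}
\item[Correction.] A popular woman may forward only the proposal she has just
received.
\end{description}

The algorithm is polynomial. Each iteration consists of some forward steps
followed by one acceptance, bounce or rejection. A forward step increases the
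number of pairs joined by a proposal, so an iteration has at most $|E|$ of
them. There are at most $L|B|$ acceptances and bounces. A woman in $R(a)$
receives no proposal of $a$, so there are at most $L$ rejections per edge and
status. Finally, $M$ is obtained by augmenting the matching of
Lemma~\ref{lem:matching}, and so $|M|\ge|E'|/L$.

\subsection{Stability and claims}

\begin{lemma}\label{lem:orig}
When the algorithm stops, the following holds for each $(a,b)\in E$.
\begin{enumerate}
\item[(i)] If $b$ never rejected $a$, then $a$ is full and basic, and all his
proposals are with women $b'\ge_a b$. A popular woman $b'\simeq_a b$ holds none
of them if $b$ is not full, and at most one if $(a,b)\notin E'$.
\item[(ii)] If $b$ rejected $a$, then $b$ is full and popular, and all her
proposals are from men $a'\ge_b a$. A basic man $a'\simeq_b a$ sent none of
them if $a$ is not full, and at most one if $(a,b)\notin E'$.
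\end{enumerate}
\end{lemma}
\begin{proof}
A full woman stays full, and she rejects only when she cannot bounce. Hence:
\begin{itemize}
\item[($*$)] If a woman has a proposal of $\alpha$ at one of her rejection
steps, then all women in her tie on the list of $\alpha$ are full from then on.
None of them ever bounces a proposal of $\alpha$ again.
\end{itemize}
So a popular woman can bounce only the proposal just received. By the
correction, the same is true of forwarding. Thus \emph{the proposals held by a
popular woman change only at her rejection steps}.

(i) Since $b$ never enters $R(a)$, the man $a$ stays basic, ends full, and
proposes only to women $b'\ge_a b$. Bouncing and forwarding keep a proposal in
its tie. Let $b'\simeq_a b$ be popular. If she ends with a proposal of $a$, she
had it at her last rejection step, so $b$ is full by ($*$).

Suppose that $b'$ ends with two proposals of $a$. Take her last rejection step
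that is either her first one or is caused by a proposal of $a$. She gains no
proposal of $a$ later, so she had at least two at this step, and the correction
did not forbid forwarding one. As she did not forward, $b$ held a proposal of
$a$ at that time. Now $b$ never rejects $a$, cannot bounce his proposals by
($*$), and keeps one whenever she forwards one. So $(a,b)\in E'$.

(ii) After rejecting $a$, the woman $b$ changes her proposals only by dropping
a least desirable one, and statuses never fall. So every man she holds later is
at least as desirable as $a$ was when rejected. In particular she holds only
men $a'\ge_b a$. If $a$ ends not full, then she rejected him at status $2$, so
she holds no basic man $a'\simeq_b a$.

Suppose that $(a,b)\notin E'$. At her last rejection of $a$, he had sent only
one of her $L+1$ proposals. By the rejection rule, every basic man
$a'\simeq_b a$ had then sent at most one. This remains true. If such a man
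later sends a second proposal and she reaches the rejection rule, he is the
only least desirable man with two proposals, so she rejects him. \qed
\end{proof}

\begin{theorem}\label{thm:orig}
The corrected algorithm of~\cite{KPT20} outputs, in polynomial time, a stable
matching $M$ with $|M|\ge\frac{2L-1}{3L-2}|\OPT|$.
\end{theorem}
\begin{proof}
Give an edge of $G'$ kind $A$ if its woman is not popular, give it kind $B$ if
its man is promoted, and make it neutral otherwise. This is consistent, because
a promoted man has been rejected by all his neighbours.

Let $e=(a,b)\in E$. Put $v=a$ in case (i) of Lemma~\ref{lem:orig} and $v=b$ in
case (ii). Then $v$ is full, and each of its edges $f$ in $G'$ satisfies
$f\ge_v e$. So $e$ does not block $M$. Moreover, no edge at $v$ is foreign. An
edge at $v$ that $e$ does not claim is therefore neutral and tied with $e$, and
being neutral it joins a basic man to a popular woman. By
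Lemma~\ref{lem:orig}, there are no such edges if the other endpoint of $e$ is
not full, and there are at most $L-1$ if $E'$ contains no copy of $e$. This is
the conclusion of Lemma~\ref{lem:claims}, and the count in
Section~\ref{sec:ratio} applies unchanged. \qed
\end{proof}

\subsection{Why the correction is needed}

A promotion empties $R(\alpha)$, which can make an old proposal of $\alpha$
eligible for forwarding. Without the correction, a woman may then exchange it
for the proposal of a man worse than one she has rejected.

\begin{example}\label{ex:flaw}
Let $L=3$. The lists below run from best to worst, with ties in parentheses.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l@{\qquad}l}
a_1: (b_1\ b_2) & a_2: (b_1\ b_3) & a_3: b_2 & a_4: b_3\ b_1 & a_5: b_1\\[2pt]
b_1: a_2\ a_1\ a_4\ a_5 & b_2: (a_1\ a_3) & b_3: a_2\ a_4
\end{array}
\]
The uncorrected algorithm can run as follows.
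\begin{enumerate}
\item The first nine proposals are accepted, so that $b_1$ holds
$a_1,a_1,a_2$, $b_2$ holds $a_3,a_3,a_3$, and $b_3$ holds $a_2,a_2,a_4$.
\item $a_1$ proposes to $b_2$, who rejects $a_3$. Then $a_3$, now promoted,
proposes again, and $b_2$ rejects $a_1$.
\item $a_4$ is rejected by $b_3$ and $b_1$ at all three statuses, and stops.
\item $a_1$ is rejected by $b_1$ and promoted. Step 2 is repeated, and $b_1$
rejects $a_1$ again. The holdings are now as in step 1, and $a_1$ and $a_3$
have status $2$ and $R(a_1)=R(a_3)=\varnothing$.
\item $a_5$ proposes to $b_1$, who keeps him and forwards a proposal of $a_1$
to $b_2$. Then $a_1$ sends his free proposal to $b_2$. Both times $b_2$ rejects
$a_3$. All further proposals of $a_5$ are rejected.
\end{enumerate}
At the end $b_1$ holds $a_1,a_2,a_5$, $b_2$ holds $a_1,a_1,a_3$, and $b_3$
holds $a_2,a_2,a_4$. The matching $\{(a_5,b_1),(a_1,b_2),(a_2,b_3)\}$ is
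maximum and covers all full nodes, so it is a valid output. It is blocked by
$(a_4,b_1)$.
\end{example}

\end{document}
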